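\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=1.1in]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\hspace{1ex}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}%
 {-3ex plus -1ex minus -.2ex}{0ex}{\reset@font\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}
\newtheoremstyle{thm}{1em}{3pt}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\newtheoremstyle{dfn}{1em}{3pt}{}{}{\bfseries}{. ---}{0.5em}{}
\swapnumbers
\theoremstyle{thm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmM}{Theorem \ref{main}}
\theoremstyle{dfn}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
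\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Dp}{D^b_{\mathrm{perf}}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\shom}{\mathop{\mathcal{H}om}\nolimits}
\newcommand{\sext}{\mathop{\mathcal{E}xt}\nolimits}

\begin{document}
\title{A short proof of the commutation of duality and smooth pull-back
for arithmetic $\D$-modules with Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We give a short proof of Abe's theorem that the dual functor of
 arithmetic $\D$-modules commutes with the extraordinary pull-back by a
 smooth morphism, up to a shift and a Tate twist and compatibly with
 Frobenius. The transfer bimodule has only constant endomorphisms, so the
 compatibility can be tested on the structure sheaf. There the twist
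 appears as the degree of the Frobenius morphism. No explicit calculation
 in Grothendieck duality is needed.
\end{abstract}

\section*{Introduction}
This paper concerns a theorem of T.~Abe \cite[Theorem 3.10]{Abe}, which is
the local half of the relative Poincar\'e duality for P.~Berthelot's
arithmetic $\D$-modules. We deduce it from three observations.
\begin{itemize}
 \item[(O1)] The transfer bimodule of a smooth morphism is locally resolved
       by a Koszul complex, and is therefore locally self-dual.
 \item[(O2)] An endomorphism of this bimodule is a constant, and can be
       read off from its effect on the structure sheaf.
 \item[(O3)] If a form of top degree is pulled back by Frobenius and then
       traced down, it gets multiplied by the degree of Frobenius.
\end{itemize}
By (O2), the local self-dualities of (O1) can be normalized so that they
glue. By (O2) again, their behavior under Frobenius is dictated by that of
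the structure sheaf, which is given by (O3).
\bigskip

Here is the precise statement. Let $R$ be a complete discrete valuation
ring of mixed characteristic $(0,p)$, with arbitrary residue field. Let
$\ms{X}$ and $\ms{Y}$ be smooth formal $R$-schemes, and let $Z$ and $W$ be
divisors of their special fibers $X_0$ and $Y_0$. Suppose that the $s$-th
Frobenius twists of $X_0$ and $Y_0$ have smooth formal liftings.

\begin{thmM}
 Let $f\colon X_0\to Y_0$ be a smooth morphism of relative dimension $d$
 with $f(X_0\setminus Z)\subset Y_0\setminus W$. There is a canonical
 isomorphism
 \[
  (\DD_{\ms{X},Z}\circ f^!)(d)[2d]\iso f^!\circ\DD_{\ms{Y},W}
 \]
 of functors from $\Dp(\D^\dag_{\ms{Y},\mb{Q}}({}^\dag W))$ to
 $\Dp(\D^\dag_{\ms{X},\mb{Q}}({}^\dag Z))$, compatible with the Frobenius
 isomorphisms.
\end{thmM}

The only earlier proof we know of is Abe's. It begins by computing the
isomorphism $\mu\colon\omega_{\ms{X}}\iso F^\flat\omega_{\ms{X}'}$ in
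coordinates, following each step of the construction in \cite{Har} with its
sign \cite[\S1]{Abe}. It then descends to a finite level, expresses
$R\shom$ through completed tensor products, and studies this expression
under Frobenius \cite[3.2--3.9]{Abe}. Our argument replaces the first part
by a count of the sheets of an \'etale covering (Lemma \ref{degree}) and
the second by (O2). We work with $\D^\dag$ and ordinary tensor products
throughout. No result of \cite{Abe} is used.

Several ingredients are borrowed. Observation (O1) is classical in
characteristic zero (cf.\ \cite[\S2.7]{HTT}), and Abe uses it to check that
his homomorphism is invertible. The discovery that the twist comes from
comparing $\mu$ with the pull-back of forms is his \cite[3.6]{Abe}, and the
action of Frobenius on the de Rham complex was studied by Berthelot
\cite[4.3.5]{Ber2}. Observation (O3) is a known property of traces (cf.\
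\cite[III, \S9]{Har}), which we prove in the case needed. Our contribution
is the reduction by (O2), together with the proof of Proposition
\ref{constant}, which requires no formula for $\mu$. This reverses the
order of \cite{Abe}, where the case of the structure sheaf is a corollary
of the theorem. We also mention that J.~Qin \cite{Qin} has recently
obtained a Poincar\'e duality with Tate twist by means of analytic stacks;
a precise comparison with the formalism of Abe and D.~Caro is left aside
there.
\bigskip

The paper is organized as follows. In \S\ref{review} we recall the
definitions of the functors and of their Frobenius isomorphisms. In
\S\ref{structure} we treat the structure sheaf, using (O3). In
\S\ref{kernels} we express commutation with duality in terms of bimodules.
In \S\ref{proof} we establish (O1) and (O2) and conclude.

\section*{Notation}
\subsection{}
The ring $R$ has uniformizer $\pi$, residue field $k$ and fraction field
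$K$, with $|p|=1/p$. We fix $s>0$ and write $q=p^s$. Following \cite{Abe},
a pair $X=(\ms{X},Z)$ as above is called a \emph{d-couple}. A morphism
$g\colon X\to Y=(\ms{Y},W)$ is a $k$-morphism $X_0\to Y_0$ such that
$g^{-1}(W)$ is a divisor supported in $Z$. It need not lift to the formal
schemes. We call it smooth if $X_0\to Y_0$ is smooth. Treating connected
components separately, we assume that $X_0$ has pure dimension $d_X$. We
write $\mr{pt}=(\mr{Spf}(R),\emptyset)$.

\subsection{}
We abbreviate
\[
 \OO_X:=\OO_{\ms{X},\mb{Q}}({}^\dag Z),\quad
 \D_X:=\D^\dag_{\ms{X},\mb{Q}}({}^\dag Z),\quad
 \Omega^i_X:=\Omega^i_{\ms{X}}\otimes\OO_X,\quad
 \omega_X:=\Omega_X^{d_X}.
\]
The symbol $g^{-1}$ for inverse images of sheaves is omitted, and $K$ acts
centrally on all bimodules. The category $\Dp(\D_X)$ consists of the
perfect complexes of left modules of finite Tor-dimension. For such a
complex,
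\[
 M^\vee:=R\shom_{\D_X}(M,\D_X),\qquad
 \DD M=\DD_XM:=M^\vee\otimes_{\OO_X}\omega_X^{-1}[d_X].
\]

\subsection{}
\label{twist}
Given a smooth lifting $\ms{X}'$ of $X_0^{(s)}$, we put
$X'=(\ms{X}',Z^{(s)})$ and write $F=F_X\colon X\to X'$ for the relative
Frobenius, which is a homeomorphism. A morphism $f\colon X\to Y$ induces
$f'\colon X'\to Y'$. A \emph{functor with Frobenius isomorphism} consists of
a functor $G$ from complexes on $Y$ to complexes on $X$, a similar functor
$G'$ for $Y'$ and $X'$, and an isomorphism $\Psi\colon F_X^*G'\iso GF_Y^*$.
An isomorphism between two of these is a pair $\theta\colon G_1\iso G_2$,
$\theta'\colon G_1'\iso G_2'$ with $\Psi_2\circ F_X^*\theta'=\theta
F_Y^*\circ\Psi_1$. The Tate twist $G(d)$ is obtained by replacing $\Psi$
with $q^{-d}\Psi$.

\section{Review of the Frobenius isomorphisms}
\label{review}
This section collects the constructions of Berthelot and A.~Virrion that
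enter the statement of the theorem. For the versions with divisors and
without liftings, see also \cite[1.1]{Car1} and \cite[3.1]{Car2}.

\subsection{}
\label{transfer}
A morphism $g\colon X\to Y$ has a transfer $(\D_X,\D_Y)$-bimodule $T_g$,
and
\[
 g^*M:=T_g\Lot_{\D_Y}M,\qquad g^!M:=g^*M[d_X-d_Y]
\]
(cf.\ \cite[4.3]{Ber3}). Choose locally a lifting of $g$ and coordinates
$y_i$ on $\ms{Y}$. Then the sections of $T_g$ are the series $\sum_\nu
a_\nu\partial_y^{[\nu]}$, with uniquely determined $a_\nu\in\OO_X$, subject
to the following growth condition: locally, all $a_\nu$ are sections of one
of the sheaves of Banach algebras
$\widehat{\mc{B}}^{(m)}_{\ms{X}}(Z)_{\mb{Q}}$ of \cite[4.2]{Ber1}, and
$\|a_\nu\|\le C\delta^{|\nu|}$ for some $C$ and some $\delta<1$. For
$g=\mr{id}$ this describes $\D_X$. In particular $\D_X$ acts faithfully on
$\OO_X$, since the values of an operator on monomials determine its
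coefficients. For $Y=\mr{pt}$ we have $T_g=\OO_X$.

We only need the cases where $g$ is smooth or a relative Frobenius. In
these cases we identify $g^*\OO_Y$ with $\OO_X$ by the canonical
isomorphism $1\otimes1\mapsto1$. For smooth $f$, the Frobenius isomorphisms
of $f^*$ and $f^!$ come from the transitivity of pull-backs
\cite[3.2.4]{Ber2}. That is, they are induced by the isomorphism of
bimodules
\begin{equation}
 \label{tau}
 \tau\colon T_{F_X}\Lot_{\D_{X'}}T_{f'}\iso T_f\Lot_{\D_Y}T_{F_Y},
\end{equation}
both sides being the transfer bimodule of $f'F_X=F_Yf$. Tensored with
$\OO_{Y'}$, it becomes the identity of $\OO_X$.

\subsection{}
The functors $L\mapsto\omega_X\otimes L$ and $N\mapsto
N\otimes\omega_X^{-1}$ exchange left and right $\D_X$-modules. In
coordinates, they amount to acting through the anti-involution
${}^t(\sum a_\nu\partial^{[\nu]})=\sum(-1)^{|\nu|}\partial^{[\nu]}a_\nu$
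\cite[1.2]{Ber2}. Hence cancelling $\omega_X$ against $\omega_X^{-1}$ gives
a natural isomorphism
\begin{equation}
 \label{cancel}
 (\omega_X\otimes L)\otimes_{\D_X}(N\otimes\omega_X^{-1})
 \cong N\otimes_{\D_X}L,
\end{equation}
and likewise for derived tensor products.

\subsection{}
\label{descent}
By Frobenius descent \cite[4.1.3, 4.2.4]{Ber2}, $F^*$ is an equivalence
from left $\D_{X'}$-modules to left $\D_X$-modules, over every open subset.
Its counterpart for right modules is $F^\flat N=N\otimes_{\D_{X'}}
F^\flat\D_{X'}$. These functors, and the isomorphisms $\beta$ and $\mu$
below, may be computed with any local lifting of $F$. Such a lifting makes
$\OO_X$ finite locally free over the subring $\OO_{X'}$. With
$\mc{E}:=\shom_{\OO_{X'}}(\OO_X,\OO_{X'})$ we then have
\[
 F^*L=\OO_X\otimes_{\OO_{X'}}L,\qquad
 F^\flat N=\shom_{\OO_{X'}}(\OO_X,N)=N\otimes_{\OO_{X'}}\mc{E},
\]
and the connection on $F^*L$ is the pull-back of that on $L$. There is an
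isomorphism of $\D_X$-bimodules \cite[2.5.2, 4.1.2]{Ber2}
\[
 \beta\colon F^*F^\flat\D_{X'}=\OO_X\otimes\D_{X'}\otimes\mc{E}\iso\D_X .
\]
It is obtained by duality from the map induced by $F\times F$ on principal
parts, so that $\beta(a\otimes P\otimes\phi)$ acts on $\OO_X$ by $b\mapsto
aP(\phi(b))$.

We note two consequences. First, $T_F=F^*\D_{X'}$ is locally a direct
summand of $\D_X$. Second, view $\phi\in\mc{E}$ as the operator
$\beta(1\otimes1\otimes\phi)$. Then its right action on $F^\flat N$ is
\begin{equation}
 \label{precompose}
 \lambda\cdot\phi=\lambda\circ\phi\qquad
 (\lambda\in\shom_{\OO_{X'}}(\OO_X,N)).
\end{equation}
Indeed, by functoriality it is enough to take $N=\D_{X'}$ and
$\lambda=1\otimes\psi$. The injection $\beta(1\otimes-)$ then sends both
sides to the operator $\psi\circ\phi$.

\subsection{}
\label{mu}
Let $h\colon U\to V$ be a finite locally free morphism of smooth schemes
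over a noetherian scheme $B$. Grothendieck duality provides an isomorphism
\[
 \mu_h\colon h_*\omega_{U/B}\iso\shom_{\OO_V}(h_*\OO_U,\omega_{V/B})
\]
(\cite[III, 8.4]{Har}, \cite[2.7]{Con}). We put
$\mr{Tr}_h(\xi):=\mu_h(\xi)(1)$. We use only the following formal
properties.
\begin{itemize}
 \item[(a)] The formation of $\mu_h$ commutes with any noetherian base
       change on $B$, and with \'etale base change on $V$.
 \item[(b)] If $U=\coprod U_j$, then $\mu_h=\bigoplus\mu_{h|U_j}$. Moreover
       $\mu_{\mr{id}}=\mr{id}$.
\end{itemize}
Recall why they hold. The map $\mu_h$ is assembled from exterior products
of forms, formal identities between $\shom$ and $\otimes$, and the
fundamental local isomorphisms along the diagonal of $U$ and the graph of
$h$. These two subschemes are sections of smooth morphisms, so their Koszul
resolutions are preserved by base change and by \'etale localization. This
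gives (a) and the first half of (b). By compatibility with composition
(\cite[III, 8.6]{Har}, \cite[2.7]{Con}), the automorphism $\mu_{\mr{id}}$
is idempotent, hence the identity.

Take for $h$ the reductions modulo $\pi^{i+1}$ of a lifting of $F$, pass to
the limit, and extend scalars. The result is Berthelot's right
$\D_X$-linear isomorphism $\mu\colon\omega_X\iso F^\flat\omega_{X'}$
\cite[2.4.2]{Ber2}. For a left $\D_{X'}$-module $L$, tensoring $\mu$ with
$L$ gives a $\D_X$-linear isomorphism \cite[2.4.3, 2.4.5]{Ber2}
\[
 \mu_L\colon F^*L\iso F^\flat(\omega_{X'}\otimes L)\otimes\omega_X^{-1},
\]
which is natural in $L$ and compatible with restriction to open subsets.

\subsection{}
\label{virrion}
For $M\in\Dp(\D_{X'})$, let $\rho_M$ be the composite isomorphism
\[
 F^\flat(M^\vee)\to R\shom_{\D_{X'}}(M,F^\flat\D_{X'})
 \xrightarrow{F^*}R\shom_{\D_X}(F^*M,F^*F^\flat\D_{X'})
 \xrightarrow{\beta}(F^*M)^\vee .
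\]
The Frobenius isomorphism of the dual functor \cite[II, 3.2]{Vir} is
\[
 \Psi^X_M\colon F^*\DD M\xrightarrow{\mu_{\DD M}}
 F^\flat(M^\vee)\otimes\omega_X^{-1}[d_X]\xrightarrow{\rho_M}\DD F^*M .
\]

\section{The dual of the structure sheaf}
\label{structure}
In this section we determine the action of Frobenius on $\DD\OO_X$. We put
$n:=d_X$.

Let $f\colon X\to Y$ be smooth, and put $r:=d_Y$. Locally we can choose a
lifting of $f$, coordinates $y_1,\dots,y_r$ on $\ms{Y}$, and coordinates
$x_1,\dots,x_n$ on $\ms{X}$ with $x_i=f^*y_i$ for $i\le r$. We call this a
\emph{chart}, and write $\partial_i$ for $\partial_{x_i}$. In $T_f$ we have
\begin{equation}
 \label{relations}\tag{$*$}
 x_i\cdot1=1\cdot y_i,\quad\partial_i\cdot1=1\cdot\partial_{y_i}
 \quad(i\le r),\qquad\partial_j\cdot1=0\quad(j>r).
\end{equation}

\begin{lem}
 \label{koszul}
 In a chart, the Koszul complex of the right multiplications by
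 $\partial_{r+1},\dots,\partial_n$ on $\D_X$ is a resolution of $T_f$, with
 augmentation $P\mapsto P\cdot1$.
\end{lem}
\begin{proof}
 Let $A_j\subset\D_X$ consist of the series involving only
 $\partial_1,\dots,\partial_j$. We have
 $\partial_j^{[l-1]}\partial_j=l\,\partial_j^{[l]}$. Since $|1/l|\le l$,
 division by these integers preserves the growth condition of paragraph
 \ref{transfer}. Thus right multiplication by $\partial_j$ is injective on
 $A_j$, and $A_j=A_j\partial_j\oplus A_{j-1}$. By descending induction on
 $j$, the Koszul complex resolves $A_r$, which maps bijectively to $T_f$.
\end{proof}

\subsection{}
\label{derham}
For $Y=\mr{pt}$, the lemma says that the Spencer complex resolves $\OO_X$.
Hence
\[
 \sext^i_{\D_X}(\OO_X,L)=\ms{H}^i(\Omega_X^\bullet\otimes L)
\]
for any left module $L$. For $L=\D_X$, the de Rham complex is locally the
Koszul complex of the left multiplications by the $\partial_i$. Applying
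$P\mapsto{}^tP$ and the lemma, we see that its cohomology lies in degree
$n$, where $\xi\otimes P\mapsto\xi\cdot P$ identifies it with $\omega_X$.
This identification $\omega_X=\sext^n_{\D_X}(\OO_X,\D_X)$ gives a canonical
isomorphism
\[
 \eps_X\colon\OO_X\iso\DD\OO_X .
\]

Suppose that $F$ is lifted, and let $L$ be a left $\D_{X'}$-module. Then
the map
\[
 F^*\colon\sext^i_{\D_{X'}}(\OO_{X'},L)\to\sext^i_{\D_X}(\OO_X,F^*L)
\]
is induced by the pull-back of forms $\eta\otimes l\mapsto
F^*\eta\otimes(1\otimes l)$. Indeed, both are morphisms of
$\delta$-functors in $L$, they agree for $i=0$, and the source is a
universal $\delta$-functor.

\begin{lem}
 \label{degree}
 Locally, $F$ has a lifting for which $\mu(F^*\eta)(1)=q^n\eta$ for all
 $\eta\in\omega_{X'}$.
\end{lem}
\begin{proof}
 Let $h\colon\mb{A}^n_R\to\mb{A}^n_R$ be given by $t_i\mapsto t_i^q$. The
 linear endomorphism $\mr{Tr}_h\circ h^*$ of $\omega_{\mb{A}^n_R/R}$ is
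 multiplication by some $a\in R[t_1,\dots,t_n]$. Over $\mb{G}^n_{m,K}$, the
 morphism $h$ is finite \'etale of degree $q^n$, so \'etale locally it is a
 disjoint union of $q^n$ copies of the identity. By \ref{mu} (a) and (b),
 we get $a=q^n$ on $\mb{G}^n_{m,K}$, and hence in $R[t_1,\dots,t_n]$.

 Now take local coordinates $x_i$ on $\ms{X}$, and coordinates $x'_i$ on
 $\ms{X}'$ lifting those induced on $X_0^{(s)}$. Lift $F$ by
 $F^*x'_i=x_i^q$. The relative Frobenius commutes with \'etale base change,
 so modulo each power of $\pi$ this lifting is the base change of $h$ along
 the \'etale map $(x'_i)$. We conclude by \ref{mu} (a).
\end{proof}

\begin{prop}
 \label{constant}
 We have $\Psi^X_{\OO_{X'}}\circ F^*\eps_{X'}=q^{d_X}\eps_X$.
\end{prop}
\begin{proof}
 The question is local, so we use the lifting of Lemma \ref{degree}. Put
 \[
  \rho:=\ms{H}^n(\rho_{\OO_{X'}})\colon F^\flat\omega_{X'}\to\omega_X .
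 \]
 By the definition of $\Psi^X$, we must show that $\rho\circ\mu=q^n$, or
 equivalently that $\mu\circ\rho=q^n$. Let $\eta\in\omega_{X'}$ and
 $\phi\in\mc{E}$. By paragraph \ref{derham}, the three arrows defining
 $\rho$ act on de Rham classes by
 \[
  \eta\otimes\phi\mapsto[\eta\otimes(1\otimes\phi)]
  \mapsto[F^*\eta\otimes(1\otimes1\otimes\phi)]
  \mapsto[F^*\eta\otimes\phi].
 \]
 Thus $\rho(\eta\otimes\phi)=F^*\eta\cdot\phi$. Since $\mu$ is
 $\D_X$-linear and $\phi$ takes values in $\OO_{X'}$, formula
 (\ref{precompose}) gives
 \[
  \mu\rho(\eta\otimes\phi)=\mu(F^*\eta)\circ\phi
  =\mu(F^*\eta)(1)\otimes\phi=q^n\,\eta\otimes\phi.\qedhere
 \]
\end{proof}

\section{Self-dualities of bimodules}
\label{kernels}
This section is formal. Its purpose is to turn the theorem into an equality
between two homomorphisms of bimodules.

\subsection{}
A \emph{kernel} over a morphism $X\to Y$ is an object $P$ of the bounded
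derived category of $(\D_X,\D_Y)$-bimodules whose underlying left complex
is in $\Dp(\D_X)$. Since $K$ is a field, flat or injective bimodules remain
so on each side, and the derived functors below exist for bimodules.
Examples of kernels are $T_f$ for smooth $f$ (Lemma \ref{koszul}) and $T_F$
(paragraph \ref{descent}). The kernels over $Y\to\mr{pt}$ are the objects
of $\Dp(\D_Y)$.

If $Q$ is a kernel over $Y\to Y_1$, then $PQ:=P\Lot_{\D_Y}Q$ is a kernel
over $X\to Y_1$. The successive evaluations
\[
 P\Lot_{\D_Y}(Q\Lot_{\D_{Y_1}}Q^\vee)\Lot_{\D_Y}P^\vee
 \to P\Lot_{\D_Y}P^\vee\to\D_X
\]
give by adjunction a morphism of complexes of bimodules
\begin{equation}
 \label{product}
 Q^\vee\Lot_{\D_Y}P^\vee\to(PQ)^\vee .
\end{equation}
It is an isomorphism: to check this we may forget the action of $\D_{Y_1}$
and localize, and perfectness reduces us to $Q=\D_Y$.

Put $\varpi_X:=\omega_X[-d_X]$, and define the kernel
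\[
 \DD P:=\varpi_Y\otimes_{\OO_Y}P^\vee\otimes_{\OO_X}\varpi_X^{-1}.
\]
For $Y=\mr{pt}$ this is the usual dual. Cancelling $\varpi_Y$ against
$\varpi_Y^{-1}$ as in (\ref{cancel}), with the Koszul sign rule, and then
applying (\ref{product}), we obtain a natural isomorphism
\[
 c_{P,Q}\colon(\DD P)(\DD Q)\iso\DD(PQ).
\]
It is associative: for a third kernel $M$,
\[
 c_{PQ,M}\circ(c_{P,Q}\otimes1)=c_{P,QM}\circ(1\otimes c_{Q,M}).
\]
Indeed, each side cancels the same two pairs of factors $\varpi^{\pm1}$,
and then applies the map adjoint to the successive evaluations of $M$, $Q$
and $P$.

\subsection{}
A \emph{self-duality} of $P$ is an isomorphism of kernels $u\colon
P\iso\DD P$. No symmetry is required. For instance, $\eps_X$ is a
self-duality of $\OO_X$. A self-duality $u$ induces an isomorphism of
triangulated functors of $M\in\Dp(\D_Y)$,
\[
 \theta_u(M):=c_{P,M}\circ(u\otimes1)\colon P(\DD M)\iso\DD(PM).
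\]
If $v$ is a self-duality of $Q$, then $u*v:=c_{P,Q}\circ(u\otimes v)$ is a
self-duality of $PQ$. The product $*$ commutes with scalars in $K^\times$.
The associativity of $c$ shows that $*$ is associative, and that
\begin{equation}
 \label{compose}
 \theta_{u*v}(M)=\theta_u(QM)\circ(1_P\otimes\theta_v(M)).
\end{equation}

\begin{lem}
 \label{frobkernel}
 There is a self-duality $v_X$ of $T_{F_X}$ such that
 $\Psi^X=\theta_{v_X}$. It satisfies
 \[
  v_X*\eps_{X'}=q^{d_X}\eps_X .
 \]
\end{lem}
\begin{proof}
 View $\beta$ as a pairing $T_F\otimes_{\D_{X'}}F^\flat\D_{X'}\to\D_X$. The
 adjoint map of bimodules $F^\flat\D_{X'}\to T_F^\vee$ is the isomorphism
 $\rho_{\D_{X'}}$, by which we identify the two. Then $\rho_M$ is the map
 (\ref{product}) for the pair $(T_F,M)$, because both are adjoint to
 \[
  T_F\otimes_{\D_{X'}}(M\otimes_KM^\vee)\otimes_{\D_{X'}}F^\flat\D_{X'}
  \to T_F\otimes_{\D_{X'}}F^\flat\D_{X'}\xrightarrow{\beta}\D_X .
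 \]
 Therefore $c_{T_F,M}=\rho_M\circ\kappa_{\DD M}$, where
 \[
  \kappa_L\colon(\DD T_F)\otimes_{\D_{X'}}L\iso
  F^\flat(\omega_{X'}\otimes L)\otimes\omega_X^{-1}
 \]
 is given by (\ref{cancel}). (Cancelling the shifts may contribute a sign
 depending only on $d_X$; we include it in $\kappa$.)

 The isomorphism $\kappa_L^{-1}\mu_L\colon T_F\otimes L\to(\DD T_F)\otimes
 L$ is natural in the left module $L$ and compatible with restriction. Let
 $v_X$ be its value at $L=\D_{X'}$, which is a map of bimodules by
 naturality. Every local section of $L$ is the image of $1$ under a map
 $\D_{X'}\to L$, so $\kappa_L^{-1}\mu_L=v_X\otimes1_L$ for all $L$, as in
 the Eilenberg--Watts theorem. These functors of $L$ are exact, so we may
 apply this termwise to $L=\DD M$:
 \[
  \Psi^X_M=\rho_M\circ\mu_{\DD M}
  =c_{T_F,M}\circ(v_X\otimes1)=\theta_{v_X}(M).
 \]
 Finally, $v_X*\eps_{X'}=\theta_{v_X}(\OO_{X'})\circ F^*\eps_{X'}$, which
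 is $q^{d_X}\eps_X$ by Proposition \ref{constant}.
\end{proof}

\section{Smooth pull-back and duality}
\label{proof}
In this section $f\colon X\to Y$ is a smooth morphism of d-couples of
relative dimension $d=d_X-d_Y$. We call $a\in\OO_X$ a \emph{constant} if
its differential vanishes. As we are in characteristic zero, this implies
$\partial^{[\nu]}(a)=0$ for $\nu\ne0$, so constants are central in $\D_X$.

\begin{lem}
 \label{rigid}
 The following hold over any open subset of $\ms{X}$.

 {\normalfont(i)} Every endomorphism of the bimodule $T_f$ is
 multiplication by a constant.

 {\normalfont(ii)} A self-duality $u$ of $T_f$ is determined by $u*\eps_Y$.
 Likewise, a self-duality $u$ of $T_{F_X}T_{f'}$ is determined by
 $u*\eps_{Y'}$.
\end{lem}
\begin{proof}
 (i) Let $e$ be an endomorphism. In a chart, $e(1)=\sum
 a_\nu\partial_y^{[\nu]}$ satisfies the same relations (\ref{relations}) as
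 $1$. Since $[\partial_{y_i}^{[l]},y_i]=\partial_{y_i}^{[l-1]}$, the first
 relation forces $a_\nu=0$ for $\nu\neq0$. The other two then give
 $\partial_i(a_0)=0$ for all $i$. As $1$ generates $T_f$ over $\D_X$, the
 map $e$ is multiplication by the constant $a_0$.

 (ii) Any other self-duality is $u\circ e$ for an automorphism $e$ of the
 bimodule, and
 \[
  (u\circ e)*\eps_Y=(u*\eps_Y)\circ(e\otimes1_{\OO_Y}).
 \]
 By (i), $e$ is a constant $a$, and $e\otimes1$ is multiplication by $a$ on
 $\OO_X$. So $e\otimes1=\mr{id}$ implies $e=\mr{id}$. The same implication
 holds for $T_{F_X}T_{f'}=F_X^*T_{f'}$. Indeed, by the full faithfulness of
 $F_X^*$, an automorphism of this bimodule is $F_X^*e'$ for an automorphism
 $e'$ of the bimodule $T_{f'}$, and $F_X^*(e'\otimes1)=\mr{id}$ implies
 $e'\otimes1=\mr{id}$.
\end{proof}

\begin{prop}
 \label{selfdual}
 There is a unique self-duality $u_f$ of $T_f$ such that
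 $u_f*\eps_Y=\eps_X$.
\end{prop}
\begin{proof}
 We first work in a chart. Let $\iota\colon\D_Y\to\D_X$ be the ring
 homomorphism
 \[
  \sum a_\nu\partial_y^{[\nu]}\mapsto
  \sum f^*(a_\nu)\,\partial_1^{[\nu_1]}\cdots\partial_r^{[\nu_r]}.
 \]
 It commutes with $P\mapsto{}^tP$, its image commutes with $\partial_j$ for
 $j>r$, and $\iota(P)\cdot1=1\cdot P$ in $T_f$. Hence the complex of Lemma
 \ref{koszul} is a resolution of $T_f$ by bimodules, with $\D_Y$ acting on
 the right through $\iota$.

 Consequently $T_f^\vee$ is the Koszul complex of the left multiplications
 by $\partial_{r+1},\dots,\partial_n$ on $\D_X$, placed in degrees
 $0,\dots,d$, with $\D_Y$ acting on the left through $\iota$. Applying
 $P\mapsto{}^tP$, we find that $\DD T_f$ is the Koszul complex of the right
 multiplications by $-\partial_{r+1},\dots,-\partial_n$, placed in degrees
 $-d,\dots,0$, with $\D_Y$ acting on the right through $\iota$. This is
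 again a resolution of $T_f$. So $\DD T_f$ is concentrated in degree $0$,
 and $T_f$ has a self-duality $u$ in each chart.

 The isomorphisms $u*\eps_Y$ and $\eps_X$ differ by an automorphism of the
 $\D_X$-module $\OO_X$, that is, by an invertible constant. Dividing $u$ by
 this constant, we arrange that $u*\eps_Y=\eps_X$. By Lemma \ref{rigid}
 (ii), the resulting isomorphisms of sheaves agree on overlaps, whichever
 liftings and coordinates were used. They therefore glue. Uniqueness
 follows from the same lemma.
\end{proof}

\begin{thm}
 \label{main}
 Let $f\colon X\to Y$ be a smooth morphism of d-couples of relative
 dimension $d$, and let $\ms{X}'$ and $\ms{Y}'$ be smooth liftings of
 $X_0^{(s)}$ and $Y_0^{(s)}$. There is a canonical isomorphism
 \[
  (\DD_X\circ f^!)(d)[2d]\iso f^!\circ\DD_Y
 \]
 of functors with Frobenius isomorphism from $\Dp(\D_Y)$ to $\Dp(\D_X)$.
\end{thm}
\begin{proof}
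 Put $\theta_f:=\theta_{u_f}\colon f^*\DD_Y\iso\DD_Xf^*$, and similarly for
 $f'$. We identify $T_{F_X}T_{f'}$ with $T_fT_{F_Y}$ by (\ref{tau}). This
 identifies $F_X^*f'^*$ with $f^*F_Y^*$ by the Frobenius isomorphism of
 $f^*$, and induces the identity of $\OO_X$. We now have two self-dualities
 $v_X*u_{f'}$ and $u_f*v_Y$ of the same kernel. By Lemma \ref{frobkernel}
 and Proposition \ref{selfdual},
 \begin{align*}
  (v_X*u_{f'})*\eps_{Y'}&=v_X*\eps_{X'}=q^{d_X}\eps_X,\\
  (u_f*v_Y)*\eps_{Y'}&=q^{d_Y}\,u_f*\eps_Y=q^{d_Y}\eps_X .
 \end{align*}
 Lemma \ref{rigid} (ii) gives $q^{-d}\,v_X*u_{f'}=u_f*v_Y$. By
 (\ref{compose}), it follows that for every $M\in\Dp(\D_{Y'})$,
 \[
  q^{-d}\,\Psi^X_{f'^*M}\circ F_X^*\theta_{f'}(M)
  =\theta_f(F_Y^*M)\circ f^*\Psi^Y_M .
 \]
 In the terms of paragraph \ref{twist}, this says that
 $(\theta_f,\theta_{f'})$ is an isomorphism $f^*\DD_Y\iso(\DD_Xf^*)(d)$ of
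 functors with Frobenius isomorphism. Since $f^!\DD_Y=(f^*\DD_Y)[d]$ and
 $(\DD_Xf^!)[2d]=(\DD_Xf^*)[d]$, the required isomorphism is
 $\theta_f^{-1}[d]$.
\end{proof}

\begin{cor}
 Suppose that the $s$-th power of the Frobenius of $k$ lifts to an
 automorphism $\sigma$ of $R$. For any coherent $F$-$\D_Y$-module $M$,
 there is a canonical isomorphism of $F$-complexes
 \[
  f^!(\DD_YM)\cong\DD_X(f^!M)(d)[2d].
 \]
\end{cor}
\begin{proof}
 Coherent $\D_Y$-modules belong to $\Dp(\D_Y)$ by \cite{NH}. Take for $X'$
 and $Y'$ the base changes by $\sigma$. By uniqueness, this base change
 carries $u_f$ to $u_{f'}$, so $\theta_f(M)^\sigma=\theta_{f'}(M^\sigma)$.
 The claim follows from the theorem and the naturality of $\theta_f$ with
 respect to the structure map $F^*M^\sigma\iso M$.
\end{proof}

\begin{rem}
 (i) In \cite[3.1]{Abe}, the functor $f^!$ is defined by pulling back with
 the divisor $f^{-1}(W)$ and then extending scalars to $\D_X$. This agrees
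 with paragraph \ref{transfer}, since the resolution of Lemma \ref{koszul}
 commutes with enlarging $Z$. Also, \cite[Theorem 3.10]{Abe} is stated on
 the full subcategories of $\Dp$ formed by the complexes that come from a
 perfect complex of finite level. It is the restriction of Theorem
 \ref{main} to these subcategories.

 (ii) Our isomorphism is canonical in a precise sense: $\theta_f$ is the
 only isomorphism induced by a self-duality of $T_f$ that carries
 $f^*\eps_Y$ to $\eps_X$. We have not compared it with the particular map
 constructed in \cite{Abe}.
\end{rem}

\end{document}
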